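# An optimal Berry–Esseen theorem for Lipschitz–Killing curvatures of Gaussian excursion sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a stationary $C^3$ Gaussian field on $\mathbb R^d$ with integrable correlations. We prove that all Lipschitz–Killing curvatures of its excursion sets in a window of size $N$ are asymptotically normal at rate $N^{-d/2}$, in both Kolmogorov and Wasserstein distance. The rate is sharp for the Euler characteristic. The limiting covariance matrix is positive definite for every finite choice of curvatures and levels. Isotropy is not assumed.

## 1. Introduction

Let $X$ be a centred stationary Gaussian field on $\mathbb R^d$, $d\ge1$, with covariance $K$ and $K(0)=1$. Our only hypothesis is:

**(H)** $X$ has $C^3$ paths, and $\displaystyle\int_{\mathbb R^d}\max_{|\beta|\le3}\sup_{|y-x|\le1}|\partial^\beta K(y)|\,dx<\infty$.

Let $W_1$ be the closed unit ball or a convex polytope with nonempty interior, and let $W=NW_1$. For $0\le m\le d$, the $m$-th Lipschitz–Killing curvature of $W\cap\{X\ge u\}$ is given by Crofton's formula [1, Theorem 13.1.1]:
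$$\mathcal L_m(u,W)=\int \mathrm{EC}\big(A\cap W\cap\{X\ge u\}\big)\,dA .$$
Here EC is the Euler characteristic and $A=E+s$ ranges over affine flats of dimension $d-m$, with $s\in E^\perp$. The measure is $dA=ds\,\nu(dE)$, where $\nu$ is the suitably normalised invariant measure on the Grassmannian.

### Previous results

Müller [14] proved a central limit theorem for $\mathcal L_m$ on balls, extending the case $m=0$ of Estrade and León [7]; see also Kratz and Vadlamani [12]. He assumes that $X$ is isotropic, $C^3$ and nondegenerate, and that the derivatives of $K$ up to order four are integrable and tend to zero. He gives no rate. His lower bound on the limiting variance vanishes if $\int K=0$ or if $u$ is a zero of the Hermite polynomial $H_{d-m}$.

Later qualitative results on nodal volumes and critical points are in [2, 8], and Pham [16] gave a rate for the excursion volume. The best rates I know for topological functionals are the following.

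* McAuley [13] treats the Euler characteristic on cubes. For $C^\infty$ fields with fast polynomial decay he obtains a Kolmogorov rate $N^{-\eta}$ with $\eta<d/(4d+2)$. Under exponential decay he obtains $N^{-d/(4d+2)}\log N$. He assumes that the limiting variance is positive. He leaves open whether the rate $N^{-d/2}$ holds for covariance decay $|x|^{-\beta}$ with any $\beta>d$.
* Cheng, Liu, Shao and Xu [6] reach $N^{-d/2}$ for related, nonlocal functionals: the volume, surface area and Euler characteristic of the unbounded excursion component. For the last, $X$ must be the convolution of white noise with a nonnegative kernel decaying like $|x|^{-\beta}$, where $\beta>6d(k-1)/(k-5)$, $k\ge6$ and $K\in C^{2k+}$.
* In dimension one, Wang, Lu and Liu [18] and Huang, Su and Wang [10] obtain rates with logarithmic losses for the zeros of Weyl polynomials and trigonometric polynomials, respectively.

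### The result

Write $d_K(Y)$ and $d_W(Y)$ for the Kolmogorov and Wasserstein distances between $(Y-\mathbb EY)/\sqrt{\operatorname{Var}Y}$ and a standard normal variable.

**Theorem 1.** *Assume (H). Let $(m_l,u_l)$ be finitely many distinct pairs in $\{0,\dots,d\}\times\mathbb R$, let $\lambda_l$ be real numbers, not all zero, and put $\mathcal F_N=\sum_l\lambda_l\mathcal L_{m_l}(u_l,NW_1)$.*

1. *As $N\to\infty$, $\operatorname{Var}\mathcal F_N/|NW_1|$ converges to a finite, strictly positive limit that does not depend on $W_1$.*
2. *There is a constant $C$ such that, for all large $N$,*
$$d_K(\mathcal F_N)+d_W(\mathcal F_N)\le CN^{-d/2}.$$
3. *If $\mathcal F_N=\mathcal L_0(u,NW_1)$, both distances are at least $C^{-1}N^{-d/2}$ for all large $N$.*

In particular, the curvatures satisfy a joint central limit theorem with positive definite covariance.

**Comparison with [14].** Müller's hypotheses imply (H). By isotropy, $|\nabla^jK(x)|=a_j(|x|)$ with $|a_j'|\le a_{j+1}$. Hence $\sup_{|s-r|\le1}a_j(s)\le\int_{r-1}^{r+1}(a_j+a_{j+1})$ for $r\ge2$, and this is integrable against $r^{d-1}dr$ when $j\le3$.

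Müller states his theorem for open balls, by subtracting the curvature of the excursion set in the boundary sphere. For a closed ball $D$ of dimension $k\ge1$, Lefschetz duality gives almost surely
$$\mathrm{EC}(D\cap\{X\ge u\})-\mathrm{EC}(\partial D\cap\{X\ge u\})=(-1)^k\big(1-\mathrm{EC}(D\cap\{X\le u\})\big).$$
So that version follows from Theorem 1 applied to $-X$.

**McAuley's question.** If $X$ is $C^\infty$ and $K(x)=O(|x|^{-\beta})$ with $\beta>d$, then (H) holds by interpolation between $K$ and its bounded higher derivatives. For the Euler characteristic of smooth fields, the answer to the question is therefore yes.

**Dimension one.** The number of crossings of the level $u$ in an interval differs from $2\mathcal L_0$ by at most $2$. Under (H) it therefore satisfies a Berry–Esseen bound with no logarithmic loss. Non-integrable covariances, such as the limiting covariance in [10], are outside the scope of Theorem 1.

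### Method

We use Malliavin–Stein integration by parts [15], in a form close to the pivotal covariance formula of Beliaev, Muirhead and Rivera [3]. We decouple the resulting local weights from the test function by resampling finitely many Gaussian coordinates, treating near and far effects separately. Huang, Su and Wang [10] use this strategy for the Wasserstein distance in dimension one. We also use Robinson's normal map [17] for the boundary, Kergin interpolation as in Gass and Stecconi [9], and a spectral argument for positivity in the spirit of Gass [8]. The final self-bounding step is in the style of Bolthausen [4].

The main new ingredient is Proposition 8. It shows that anti-concentration at unit scale survives Kac–Rice conditioning. Its proof is a recursion over arbitrarily many conditioning points, arranged so that at most three of them ever cluster. This is why $C^3$ paths suffice.

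**Conventions.** Constants $C$ depend only on $K$, $W_1$ and the $(\lambda_l,m_l,u_l)$. For $n\ge1$, $C_n$ denotes a quantity bounded by $e^{Cn^3}$. We write $P_T$ for orthogonal projection onto $T$, and $j^1f=(f,\nabla f)$, $j^2f=(f,\nabla f,\nabla^2f)$. By (H), the spectral density $\widehat K$ is continuous, so it is bounded below on some cube. In particular $j^2X(0)$ is nondegenerate.

## 2. A smoothed functional

Fix $N\ge1$ and $0<\varepsilon\le N^{-d}$. First consider one pair $(m,u)$, and put $k=d-m$. If $k=0$, the determinants and the function $\delta_\varepsilon$ below equal $1$, and the statements of this section are immediate.

Let $A$ be a $k$-flat with direction $E$ that meets the interior of $W$. Let $\pi:A\to A\cap W$ be the nearest-point map, which is 1-Lipschitz. For $f\in C^3(\mathbb R^d)$ define
$$\Xi(x)=P_E\nabla f(\pi x)-(x-\pi x)\in E .$$
Let $\delta_\varepsilon=\varepsilon^{-k}\delta(\cdot/\varepsilon)$, where $\delta$ is a smooth radial probability density supported in the unit ball of $E$. Let $\theta_\varepsilon(s)=\theta((s-u)/\varepsilon)$, where $\theta$ is smooth and increases from $0$ to $1$ on $[-1,1]$. For a bounded function $\chi$ on $\mathbb R^d$ put
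$$Z(\chi,f)=\int Z_A(\chi,f)\,dA,\qquad Z_A(\chi,f)=\int_A\chi(\pi x)\,\theta_\varepsilon(f(\pi x))\,\delta_\varepsilon(\Xi(x))\det(-D\Xi(x))\,dx .$$

### Geometry of the window

Faces are relatively open and include the interior. A ball has two faces, its interior and its boundary sphere. Up to a null set, $A$ splits into at most $C$ open *pieces*, according to the face of $A\cap W$ that contains $\pi x$. On each piece,
$$D\pi(x)=P_T/(1+\kappa),\qquad x-\pi x\perp T,\tag{1}$$
where $T$ is the tangent space of that face. Here $\kappa=|x-\pi x|/R$ if the face is a sphere of radius $R$, and $\kappa=0$ otherwise.

Let $e(x)$ be the unit normal of the sphere at $\pi x$ in the first case, and $0$ otherwise. For $x,x'$ in the same piece,
$$|\pi x'-\pi x-D\pi(x)(x'-x)|\le2|e(x)-e(x')|\,|x-x'|.\tag{2}$$
For flat faces this holds because $\pi$ is affine. For a sphere centred at the origin, write $x=\varrho e$ and $x'=\varrho'e'$. The vector on the left is then $R(\langle e,e'\rangle-1)e+R(1-\varrho'/\varrho)P_Te'$, which gives (2).

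A *site* is a pair $\alpha=(E,y_\alpha)$ with $y_\alpha\in W$. Let $T_\alpha$ be the intersection of $E$ with the tangent space of the face of $W$ at $y_\alpha$, and let $i_\alpha=\dim T_\alpha$. There is a measure $\Lambda$ on sites such that
$$\int dA\int_A\phi(E,x)\,dx=\int\Lambda(d\alpha)\int_{E\ominus T_\alpha}\mathrm{Jac}_\alpha(v)\,\phi(E,y_\alpha+v)\,dv,\tag{3}$$
where $0\le\mathrm{Jac}_\alpha(v)\le(1+|v|)^d\,\mathbf 1\{\pi(y_\alpha+v)=y_\alpha\}$, and
$$\Lambda\{y_\alpha\in B(c,r),\ i_\alpha=i\}\le Cr^{i+m}\le Cr^i\qquad(c\in\mathbb R^d,\ 0<r\le1).\tag{4}$$

To construct $\Lambda$, consider first a flat face of $W$ of dimension $j$. If $j<m$, almost every flat misses it. Otherwise $i_\alpha=j-m$ for almost every $E$, and the map $(y,v)\mapsto y+v$ has Jacobian at most $1$. There we take $\Lambda=\nu(dE)\,dy$, with $dy$ the surface measure.

On the sphere $|y|=N$, put $R=|P_Ey|$. Polar coordinates give the Jacobian
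$$(R/N)(1+|v|/R)^{k-1}\le(R/N)^{2-k}(1+|v|)^{k-1}.$$
There we take $\Lambda=(R/N)^{2-k}\nu(dE)\,dy$. This weight is $\nu$-integrable, because $(R/N)^2$ has the Beta$(k/2,m/2)$ law for uniform $E$, or equals $1$ if $m=0$. This proves (3) and (4). Sites on $\partial W$ have total mass $O(N^{d-1})$.

Define the weights
$$\omega_\alpha(f)=\varepsilon^{-i_\alpha}\mathbf 1\{|P_{T_\alpha}\nabla f(y_\alpha)|\le\varepsilon\},\qquad\bar\omega_\alpha(f)=\omega_\alpha(f)\big(1+\varepsilon^{-1}\mathbf 1\{|f(y_\alpha)-u|\le\varepsilon\}\big).$$
Then
$$\int\mathrm{Jac}_\alpha(v)\,\delta_\varepsilon(P_E\nabla f(y_\alpha)-v)\,dv\le C(1+|\nabla f(y_\alpha)|)^d\,\omega_\alpha(f).\tag{5}$$
Consequently
$$Z(\chi,f)=\int\chi(y_\alpha)\Psi_\alpha(j^2f(y_\alpha))\,\Lambda(d\alpha),\qquad|\Psi_\alpha|\le C(1+|j^2f(y_\alpha)|)^{2d}\omega_\alpha(f).\tag{6}$$
For fixed $\varepsilon$, the $\Psi_\alpha$ are smooth and their derivatives grow polynomially, uniformly in $\alpha$. This justifies all Gaussian integrations by parts and differentiations under expectations below.

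For the linear combination in Theorem 1, take the same combination of the functionals $Z$ and the disjoint union of the sets of sites. Write
$$F=Z(1,X).$$
The next three lemmas pass from single pairs to combinations, so we prove them for one pair.

### Three properties

**Lemma 2 (derivative).** *Let $\chi\in C^1$ with $0\le\chi\le1$. The derivative of $Z(\chi,\cdot)$ in the direction $h$ is*
$$D_hZ(\chi,f)=\int\big(G^0_\alpha(f)\,h(y_\alpha)+G^1_\alpha(f)\cdot\nabla h(y_\alpha)\big)\Lambda(d\alpha).$$
*Here $G^0_\alpha$ and $G^1_\alpha$ vanish if $\chi(y_\alpha)=0$. They are polynomials of degree at most $d$ in $\nabla^2f(y_\alpha)$, with coefficients depending on $j^1f(y_\alpha)$. The coefficients of $G_\alpha^0$ are bounded by $C(1+|\nabla f(y_\alpha)|)^d\bar\omega_\alpha(f)$. Those of $G^1_\alpha$ obey the same bound with the extra factor $\varepsilon+|\nabla\chi(y_\alpha)|$.*

*Proof.* The variation of $\Xi$ is $\dot\Xi=P_E\nabla h\circ\pi$. By Piola's identity, which holds weakly for Lipschitz maps, the variation of $\delta_\varepsilon(\Xi)\det D\Xi$ is $\operatorname{div}\big(\delta_\varepsilon(\Xi)\operatorname{adj}(D\Xi)\dot\Xi\big)$. Put $a=(\chi\,\theta_\varepsilon(f))\circ\pi$. The integrand has compact support, so integration by parts gives
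$$D_hZ_A=(-1)^k\int_A\delta_\varepsilon(\Xi)\Big(\big((\chi\theta_\varepsilon'(f)h)\circ\pi\big)\det D\Xi-Da\,\operatorname{adj}(D\Xi)\,\dot\Xi\Big)dx .$$
By (1), $D(f\circ\pi)=\langle\Xi,D\pi\,\cdot\rangle$. This has norm at most $\varepsilon$ wherever $\delta_\varepsilon(\Xi)\ne0$, so there $|Da|\le(|\nabla\chi|+\varepsilon\theta_\varepsilon'(f))\circ\pi$. Now apply (3) and (5). ∎

Put $M_c(f)=1+\|f\|_{W^{3,2d}(B(c,3))}$. By Morrey's inequality, $M_c(f)$ controls the $C^{2,1/2}$ norm of $f$ on $B(c,3)$. Let $\eta=1/(8d)$.

**Lemma 3 (local bound).** *For each $z\in\mathbb R^d$ there is a measure $\Lambda_z\le\Lambda$, with no mass on $\{y_\alpha=z\}$, such that for all $c$,*
$$\int_{y_\alpha\in B(c,4)}\min(1,|y_\alpha-z|)^{-i_\alpha}\Lambda_z(d\alpha)\le C,\tag{7}$$
*and such that, whenever $|\chi|\le\mathbf 1_{B(c,3)}$,*
$$|Z(\chi,f)|^{1+\eta}\le C\Big(1+M_c(f)^{2d}\int|\chi(y_\alpha)|\,\omega_\alpha(f)\,\Lambda_z(d\alpha)\Big).$$

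*Proof.* Take $\Lambda_z=\Lambda$ if $m\ge1$, and $\Lambda_z=\min(1,|y_\alpha-z|)^{1/4}\Lambda$ if $m=0$. Summing (4) over dyadic shells gives (7).

Write $M=M_c(f)$. Suppose that $x\ne x'$ lie in one piece, that $\pi x,\pi x'\in B(c,3)$, and that $\Xi(x)=\Xi(x')$. Taylor's formula and (2) give
$$|D\Xi(x)(x'-x)|\le CM\big(|e(x)-e(x')|+|\pi x-\pi x'|^{1/2}\big)|x-x'|.$$
Since $\|D\Xi\|\le CM$, there is a constant $C_*$ such that
$$|\det D\Xi(x)|\le C_*M^d\big(|e(x)-e(x')|+|\pi x-\pi x'|^{1/2}\big).\tag{8}$$

Fix $r\in(0,1]$. Put $\rho(x)=r$ if $m\ge1$, and $\rho(x)=\min(r,|\pi x-z|)$ if $m=0$. Call $x$ *exceptional* if $\pi x\in B(c,3)$ and $|\det D\Xi(x)|>4C_*M^d\rho(x)^{1/2}$.

We count the exceptional points in one piece and one fibre of $\Xi$. For those with $\rho=r$, the pairs $(\pi x,e(x))$ are $r$-separated by (8), so there are at most $Cr^{-2d}$ of them. At most one has $\rho<r$. Indeed, suppose there are two, with $\rho(x')\le\rho(x)<r$. Then $m=0$, so any spherical face has radius $N\ge1$. Hence $|e(x)-e(x')|\le|\pi x-\pi x'|\le2\rho(x)$, which contradicts (8).

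The area formula, applied on the exceptional set, now yields
$$|Z_A(\chi,f)|\le Cr^{-2d}\mathbf 1\{A\cap B(c,3)\ne\emptyset\}+CM^d\int_A|\chi\circ\pi|\,\rho^{1/2}\delta_\varepsilon(\Xi)\,dx.\tag{9}$$
Let $\mathcal R$ be the expression in large parentheses in the statement. Integrating (9) over $A$ and using (3) and (5) gives $|Z|\le C(r^{-2d}+r^{1/4}\mathcal R)$. Take $r=\mathcal R^{-4/(8d+1)}$. ∎

We use Lemma 3 in the following form. Let $g\in C^1(\mathbb R)$ and $|\chi-\chi'|\le\mathbf 1_{B(c,3)\cup B(c',3)}$. Then for every $z$,
$$\begin{aligned}|g(Z(\chi,f))-g(Z(\chi',f))|\le{}&C\Big(1+(M_c+M_{c'})^{2d}\int|\chi-\chi'|(y_\alpha)\,\omega_\alpha(f)\,\Lambda_z(d\alpha)\Big)\\&\times\int_{\mathbb R}\frac{|g'(Z(\chi',f)+s)|}{(1+|s|)^{1+\eta}}\,ds.\end{aligned}\tag{10}$$
This follows from linearity in $\chi$ and the elementary bound
$$|g(a+b)-g(a)|\le(1+|b|)^{1+\eta}\int|g'(a+s)|(1+|s|)^{-1-\eta}ds.$$

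**Lemma 4.** *For fixed $N$, $F\to\mathcal F_N$ in probability as $\varepsilon\to0$.*

*Proof.* Fix $A$ and take $f=X$. Bulinskaya's lemma [1, Lemma 11.2.10] says that a $C^1$ random map into a space of higher dimension, with locally bounded densities, almost surely has no zero. Since $j^2X$ is nondegenerate, the following hold almost surely on every face of $A\cap W$: the critical points of $X$ are nondegenerate, none has value $u$, and none is also critical for a larger adjacent face.

The zeros of $\Xi$ are the points $y+P_E\nabla X(y)$, where $y$ is such a critical point and $P_E\nabla X(y)$ lies in the outer normal cone at $y$. They are finitely many and lie in the open pieces. By (1), the sign of $\det(-D\Xi)$ at such a zero is that of $\det(\kappa I-\nabla^2X|_T)$. This matrix is the intrinsic Hessian of $-X$ on the face.

By the stratified Morse formula [1, Corollary 9.3.5], the sum of these signs over the zeros with $X(y)>u$ equals $\mathrm{EC}(A\cap W\cap\{X\ge u\})$. By the inverse function theorem, $Z_A(1,X)$ equals this sum for small $\varepsilon$.

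It remains to integrate over $A$. Cover $W$ by finitely many balls $B(c,3)$, and restrict to the event that all the corresponding $M_c(X)$ are at most a given constant. Since $\mathbb E\omega_\alpha(X)\le C$, (9) bounds $|Z_A(1,X)|$ by a multiple of $r^{-2d}$ plus a term of norm $O(r^{1/2})$ in $L^1(\mathbb P\otimes dA)$, uniformly in $\varepsilon$. The family is therefore uniformly integrable, and Vitali's theorem applies on each such event. ∎

## 3. Conditioning at finitely many points

Let $\mathcal H$ be the Cameron–Martin space of $X$, with $\|h\|_{\mathcal H}^2=\int|\widehat h|^2/\widehat K$. It embeds continuously in $C^3_b(\mathbb R^d)$. Put
$$\|h\|=\|h\|_{\mathcal H}+\sum_{c\in\mathbb Z^d}\ \sup_{c+[0,1]^d}|h|,\qquad\langle h\rangle=1+\|h\|.$$
The letter $\mu$ always denotes an element of $\mathcal H$ with $\|\mu\|<\infty$. We identify a linear functional $\ell$ with its representative $x\mapsto\ell(K(\cdot-x))$ in $\mathcal H$. By (H), evaluation of a derivative of order at most $3$ at a point satisfies $\|\ell\|\le C$.

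For a finite-dimensional subspace $V\subset\mathcal H$, write $X=X^V+\zeta_V$, where $\zeta_V$ is a standard Gaussian vector in $V$, independent of $X^V$. Then
$$\operatorname{Var}\ell(X^V)=\operatorname{dist}_{\mathcal H}(\ell,V)^2\ge\ell(f)^2/\|f\|_{\mathcal H}^2\qquad(0\ne f\perp V).\tag{11}$$

A *cluster* is a set $\Gamma$ of one, two or three points with diameter at most $3$. If $|\Gamma|\le2$, let $U(\Gamma)\subset\mathcal H$ be spanned by the values and gradients at its points. If $|\Gamma|=3$, let it be spanned by the three gradients and the value at one marked point.

Call $V$ *tame* if $V=U(\Gamma_1)+\dots+U(\Gamma_s)$, where each convex hull $\operatorname{conv}\Gamma_j$ is at distance at least $1/2$ from the points of the earlier clusters. The points of the clusters form the *base* of $V$. We allow $V=\{0\}$.

For a polynomial $P$, let $|P|$ be the sum of the absolute values of its coefficients.

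**Lemma 5.**

(a) *Let $\Gamma\ni0$ be a cluster, and let $S$ consist of at most $n$ points at distance at least $1/2$ from $\operatorname{conv}\Gamma$. For every $P$ of degree at most $3$ there is $f\in\mathcal H$ with $j^1f=j^1P$ on $\Gamma$, $j^1f=0$ on $S$, and $\|f\|_{\mathcal H}\le e^{Cn^2}|P|$.*

(b) *If $V$ is tame with at most $n$ base points, then $\|h\|\le C_n\|h\|_{\mathcal H}$ for all $h\in V$.*

(c) *If moreover $y$ and $z$ are at distance at least $1$ from the base, then*
$$\operatorname{Cov}\big(j^1X^V(y)\big)\succeq C_n^{-1}I,\qquad\operatorname{Cov}\big(\nabla X^{V+U(z)}(y)\big)\succeq C_n^{-1}\min(1,|y-z|)^2I.$$

*Proof.* (a) Choose a cube $\xi_0+[-r_0,r_0]^d$, $r_0\le1$, on which $\widehat K$ is bounded below. With $l=2n+6$, put
$$b(x)=e^{i\xi_0\cdot x}\prod_{j=1}^d\Big(\frac{\sin(r_0x_j/l)}{r_0x_j/l}\Big)^{l},\qquad\phi(x)=\prod_{s\in S}\frac{|x-s|^2}{|s|^2}.$$
For $|\beta|<l$, the function $x^\beta b$ has spectrum in the cube and $L^2$ norm at most $(Cl)^{l+d}$. Hence
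$$\|\operatorname{Re}(bQ)\|_{\mathcal H}\le e^{Cn^2}|Q|\qquad(\deg Q<l).\tag{12}$$
Also $|\phi|\le C^n$. On $\operatorname{conv}\Gamma$ we have $|x-s|\ge|s|/7$, so the derivatives of $1/(b\phi)$ up to order $5$ are bounded there by $C^n$.

Kergin's theorem [11] provides, for any smooth $g$, a polynomial $q$ of degree at most $5$ with $j^1q=j^1g$ on $\Gamma$ and $|q|\le C\|g\|_{C^5(\operatorname{conv}\Gamma)}$, uniformly in $\Gamma$. Apply it to $g=P/(b\phi)$, and take $f=\operatorname{Re}(b\phi q)$.

(b) Translate a cluster to $\{0\}$, $\{0,x\}$ or $\{0,x,w\}$, with $0$ the marked point. We have
$$\begin{aligned}\nabla f(x)&=\nabla f(0)+\int_0^1\nabla^2f(sx)\,x\,ds,\\
f(x)&=f(0)+\tfrac12\langle\nabla f(0)+\nabla f(x),x\rangle-\tfrac12\int_0^1s(1-s)\nabla^3f(sx)[x,x,x]\,ds,\\
\nabla f(w)&=\nabla f(0)+\int_0^1\nabla^2f(sx)\,w\,ds+\int_0^1\!\!\int_0^1s\,\nabla^3f(sx+sr(w-x))[w,w-x]\,dr\,ds.\end{aligned}$$
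Use the first two identities for a pair, and the first and third for a triple. In each case there are probability measures $\varpi_0,\dots,\varpi_3$ on $\operatorname{conv}\Gamma$ such that the four averages $\int\nabla^jf\,d\varpi_j$ determine $\ell(f)$ for all $\ell\in U(\Gamma)$. Solving from degree $3$ downwards gives a cubic $P$ with the same averages and $|P|\le C\|f\|_{C^3(\operatorname{conv}\Gamma)}$.

Apply this to $f=K(\cdot-x')$, $x'\in\mathbb R^d$, and to $f$ in the unit ball of $\mathcal H$. By (H),
$$\|\ell\|\le C\sup\{|\ell(P)|:\deg P\le3,\ |P|\le1\}\qquad(\ell\in U(\Gamma)).$$
Let $V_0$ be the span of the earlier clusters. By (a) and (11), the right side is at most $e^{Cn^2}\operatorname{dist}_{\mathcal H}(\ell,V_0)$. So if $h=h_0+\ell$ with $h_0\in V_0$, then both $\|\ell\|$ and $\|h_0\|_{\mathcal H}$ are at most $e^{Cn^2}\|h\|_{\mathcal H}$. Iterating at most $n$ times proves (b).

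(c) For the first bound, use (11) and (a) with $\Gamma=\{y\}$ and $P$ affine. This also gives the second bound if $|y-z|\ge1$. If $0<|y-z|<1$, take $\Gamma=\{z,y\}$. For a unit vector $v$ put $P(x)=\langle v,x-z\rangle\langle y-z,x-z\rangle/|y-z|$. Then $j^1P(z)=0$ and $\partial_vP(y)\ge|y-z|$, so (a) and (11) apply again. ∎

### States

Fix a smooth $\chi_0:\mathbb R^d\to[0,1]$ that vanishes on $B(0,2)$ and equals $1$ outside $B(0,3)$. Its translates $\chi_c=\chi_0(\cdot-c)$ are called *cutoffs*.

A *state of order $n$* is a pair $(V,\chi)$, where $V$ is tame with at most $n$ base points and $\chi$ is a product of at most $n$ cutoffs, of one of two kinds:

* *covered:* $\chi$ vanishes on the open 1-neighbourhood of the base;
* *with exposed point $z$:* $V=V_0+U(z)$, where $(V_0,\chi)$ is covered and $z$ is at distance at least $1$ from the base of $V_0$.

Put $p=2d+1$. A function $g\in C^1(\mathbb R)$ with bounded derivative is *$(n,a,b)$-controlled* if
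$$\mathbb E\,|g'(Z(\chi,X^V+\mu)+s)|\le a+b\langle\mu\rangle^p$$
for all states of order $n$, all $\mu$ and all $s\in\mathbb R$. Here $a,b\ge0$.

**Lemma 6.** *Let $g$ be $(n,a,b)$-controlled and let $(V',\chi)$ be a state of order $n$. Let $V\subset V'$ and $Y=X^V+\mu$. Let $\ell$ be a vector of functionals in $V'$ and $\xi$ an independent centred Gaussian vector, with $\Sigma=\operatorname{Cov}(\ell(Y)+\xi)$ invertible. Then for $\phi\ge0$, $0\le j\le4d$, and all $c,s$,*
$$\mathbb E\big[M_c(Y)^j\,\phi(\ell(Y)+\xi)\,|g'(Z(\chi,Y)+s)|\big]\le\frac{C_n\|\phi\|_{L^1}}{\sqrt{\det\Sigma}}\,\langle\mu\rangle^j\big(a+b\langle\mu\rangle^p\big).$$

*Proof.* Let $\zeta$ be standard Gaussian in $\mathbb R^D$, let $B$ be a surjective linear map, and fix $q$. Then
$$\mathbb E\big[(1+|\zeta|)^q\phi(B\zeta)\big]\le C(q)\,(1+D)^q\,\|\phi\|_{L^1}\det(BB^{\mathsf T})^{-1/2}.\tag{13}$$
To see this, split $\zeta$ along $\ker B$ and its orthogonal complement, and use that $(1+|v|)^qe^{-|v|^2/2}$ is bounded.

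Suppose first that $j=0$. Write $Y=X^{V'}+\mu+\zeta$, with $\zeta$ standard Gaussian in $V'\ominus V$. Then $\ell(Y)=\ell(\mu+\zeta)$, and Lemma 5(b) gives $\langle\mu+\zeta\rangle\le C_n\langle\mu\rangle(1+\|\zeta\|_{\mathcal H})$. Condition on $(\zeta,\xi)$, use the control of $g$, and apply (13).

For general $j$, Jensen's inequality gives
$$M_c(Y)^j\le C\langle\mu\rangle^j\sum_{|\beta|\le3}\sum_\pm\int_{B(c,3)}e^{\pm\partial^\beta X^V(w)}\,dw.$$
By the Cameron–Martin formula, each exponential can be removed at the cost of a bounded factor and a shift of $\mu$ by $\pm P_{V^\perp}\ell_{\beta,w}$, where $\ell_{\beta,w}(f)=\partial^\beta f(w)$. By Lemma 5(b), this shift has $\|\cdot\|\le C_n$. Now apply the case $j=0$. ∎

The weights $\omega_\alpha$ and $\bar\omega_\alpha$ are sums of at most two terms $\phi(\ell(f))$ with $\|\phi\|_{L^1}\le C$. Products of factors $M_c$ with different centres are handled by the inequality of arithmetic and geometric means.

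## 4. Anti-concentration survives conditioning

**Proposition 7.** *If $g$ is $(n+1,a,b)$-controlled and $(V,\chi)$ is a state of order $n$, then*
$$\big|\mathbb Eg(Z(\chi,X^V+\mu))-\mathbb Eg(F)\big|\le C_n\langle\mu\rangle^p\big(a+b\langle\mu\rangle^p\big).$$

*Proof.* Put $Y=X^V+\mu$.

*Step 1: cover the exposed point.* If the state is covered, put $\chi'=\chi$. Otherwise $V=V_0+U(z)$, and we put $\chi'=\chi\chi_z$. In either case $(V,\chi')$ is covered.

In the second case apply (10) with $c=c'=z$ and the measure $\Lambda_z$. A site contributes only if $y=y_\alpha\ne z$ is at distance at least $1$ from the base of $V_0$. For such $y$, the pair $(V+U(y),\chi')$ is a state of order $n+1$:

* If $|y-z|\ge1$, it has exposed point $y$.
* If $|y-z|<1$, then $\{z,y\}$ is a cluster whose hull is at distance at least $1/2$ from the base of $V_0$. The state is covered, because $\chi_z$ vanishes on $B(z,2)\supset B(y,1)$.

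By Lemmas 5(c) and 6,
$$\mathbb E\big[M_z(Y)^{2d}\omega_\alpha(Y)|g'(Z(\chi',Y)+s)|\big]\le C_n\min(1,|y-z|)^{-i_\alpha}\langle\mu\rangle^{2d}(a+b\langle\mu\rangle^p).$$
By (7) and (10), replacing $\chi$ by $\chi'$ changes $\mathbb Eg(Z(\chi,Y))$ by at most $C_n\langle\mu\rangle^{2d}(a+b\langle\mu\rangle^p)$.

*Step 2: remove the conditioning.* If $\chi'(y)\ne0$, then $(V+U(y),\chi')$ is a state of order $n+1$ with exposed point $y$. By (4) and $\varepsilon\le N^{-d}$,
$$\int\Big(|h(y_\alpha)|+\big(\varepsilon+|\nabla\chi'(y_\alpha)|\big)|\nabla h(y_\alpha)|\Big)\Lambda(d\alpha)\le Cn\|h\|.$$
So Lemmas 2, 5(c) and 6 give, for $0\le j\le2d$ and all $c$,
$$\mathbb E\big[M_c(Y)^j\,|g'(Z(\chi',Y))\,D_hZ(\chi',Y)|\big]\le C_n\|h\|\langle\mu\rangle^{2d+j}(a+b\langle\mu\rangle^p).\tag{14}$$
Integrate (14), with $j=0$, along the segment of means from $\mu$ to $\zeta_V$. Then average over $\zeta_V$ using Lemma 5(b). This replaces $Y$ by $X$, with an error of the size claimed.

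*Step 3: remove the cutoffs.* Remove the at most $n+1$ factors of $\chi'$ one at a time, using (10) with $f=X$. For every partial product $\chi''$ and every $y$, the pairs $(\{0\},\chi'')$ and $(U(y),\chi'')$ are states of order $n+1$. By Lemma 6, each removal costs at most $C_n(a+b)$. ∎

**Proposition 8.** *Let $L\ge1$, and suppose that $\mathbb P(F\in I)\le Q|I|$ for all intervals $I$ of length at least $L$. Then for all states of order $3$, all $\mu$ and all intervals $I$,*
$$\mathbb P\big(Z(\chi,X^V+\mu)\in I\big)\le CQ\big(|I|+L\langle\mu\rangle^p\big),$$
*where $C$ does not depend on $L$ or $Q$.*

*Proof.* For $R\ge L$, let $q_n(R)$ be the supremum of $\mathbb P(Z(\chi,X^V+\mu)\in I)/|I|$ over states of order $n$, all $\mu$, and intervals with $|I|\ge R\langle\mu\rangle^p$. Clearly $q_n(R)\le1$. Enlarging intervals shows that $q_n(R)\le(R'/R)q_n(R')$ for $R'\ge R$. It also shows that, for every interval $I$,
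$$\mathbb P\big(Z(\chi,X^V+\mu)\in I\big)\le q_n(R)\big(|I|+R\langle\mu\rangle^p\big).\tag{15}$$

Fix a state of order $n$, a mean $\mu$, and an interval with $|I|\ge R\langle\mu\rangle^p$. Let $3I$ be the concentric interval of triple length. Choose $g\in C^1$ with $\mathbf 1_I\le g\le\mathbf 1_{3I}$ and $|g'|\le2/|I|$. By (15), $g$ is $(n+1,a,b)$-controlled with
$$a=6q_{n+1}(R),\qquad b=2Rq_{n+1}(R)/|I|.$$
Also $\mathbb Eg(F)\le3Q|I|$. Since $\langle\mu\rangle^p\le|I|/R$, Proposition 7 gives
$$q_n(R)\le3Q+e^{Cn^3}R^{-1}q_{n+1}(R).$$

Put $R_n=Le^{n^4}$ and $v_n=e^{n^4}q_n(R_n)$. Then $q_{n+1}(R_n)\le e^{-n^4}v_{n+1}$, so
$$v_n\le3Qe^{n^4}+e^{Cn^3-n^4}v_{n+1}.$$
Iterate this inequality. The remainder tends to zero, because $v_n\le e^{n^4}$ while $\sum_{j<n}(j^4-Cj^3)\sim n^5/5$. For the same reason,
$$v_3\le3Q\sum_{n\ge3}\exp\Big(n^4-\sum_{j=3}^{n-1}(j^4-Cj^3)\Big)\le CQ.$$
Since $q_3(L)\le v_3$, the claim follows from (15). ∎

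## 5. The Stein estimate

For $0\le t<1$ put $\tau=\sqrt{1-t^2}$. Let $\xi\sim\mathcal N(0,C_0I_d)$ be independent of $X$, where $C_0$ exceeds the largest eigenvalue of $\operatorname{Cov}j^2X(0)$.

Given $y,w\in\mathbb R^d$, take the line through them; if $y=w$, take it parallel to the first axis. For a site $\beta$, with $x=y_\beta$ and $i=i_\beta$, put
$$\Delta=\min(1,\operatorname{dist}(x,\text{line})),\qquad\rho=\min(1,|x-y|,|x-w|).$$
Define $J_{\beta,t}(y,w)=(\Delta+\tau)^{1-i}(\rho^4+\tau)^{-1}$ if $i\ge1$, and $J_{\beta,t}(y,w)=1$ if $i=0$.

**Lemma 9.** *The conditional covariance $\Sigma$ of $P_{T_\beta}(t\nabla X(x)+\tau\xi)$ given $j^1X(y)$ and $j^1X(w)$ satisfies $(\det\Sigma)^{-1/2}\le CJ_{\beta,t}(y,w)$. Moreover, for all $c,y,w$,*
$$\int_0^1\int_{y_\beta\in B(c,1)}\tau^{-1}J_{\beta,t}(y,w)\,\Lambda(d\beta)\,dt\le C.\tag{16}$$

*Proof.* Sites with $i=0$ are trivial, so let $i\ge1$. Translate so that $x=0$. The function $b_0=\operatorname{Re}b$ from (12), with $n=1$, is even and has $b_0(0)=1$. For a unit vector $v$, apply (11) to $f=b_0P$ with
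$$P(s)=\langle v,s\rangle\frac{|s-y|^2|s-w|^2}{(1+|y|)^2(1+|w|)^2}.$$
This shows that the conditional standard deviation of $\partial_vX(0)$ is at least $C^{-1}\rho^4$.

It is also at least $C^{-1}\Delta|v_\perp|$, where $v_\perp$ is the component of $v$ orthogonal to the line. If $\Delta=1$, this holds because $\rho=1$. If $0<\Delta<1$, use $P(s)=\langle v_\perp,s-y\rangle\langle e,s-y\rangle$, where $e$ is the unit vector pointing orthogonally from the line to $0$. Then $j^1P=0$ on the line, $|P|\le C|v_\perp|$ and $\partial_vP(0)\ge\Delta|v_\perp|^2$.

Thus all eigenvalues of $\Sigma$ are at least $C^{-1}(\rho^4+\tau)^2$. Since $T_\beta$ contains an $(i-1)$-dimensional subspace orthogonal to the line, at least $i-1$ of them are at least $C^{-1}(\Delta+\tau)^2$. This proves the first claim.

For $r,s\le1$, a covering argument and (4) give
$$\Lambda\{y_\beta\in B(c,1),\ i_\beta=i,\ \Delta\le r,\ \rho\le s\}\le Cr^{i-1}s.$$
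Use $(\rho^4+\tau)^{-1}\le\rho^{-1/2}\tau^{-7/8}$, and sum over dyadic $r\in[\tau,1]$ and $s\le1$. The inner integral in (16) is then at most $C\tau^{-15/8}\log(2/\tau)$, which is integrable in $t$. ∎

Write $\sigma^2=\operatorname{Var}F$ and $\bar F=F-\mathbb EF$.

**Proposition 10.** *We have $\sigma^2\le CN^d$. If $g=\varphi'$ is $(3,a,b)$-controlled, then*
$$\big|\mathbb E[\bar F\varphi(F)]-\sigma^2\,\mathbb E\varphi'(F)\big|\le C(a+b)N^d.$$

*Proof.* Let $X_t=tX+\tau X'$, where $X'$ is an independent copy of $X$. The Gaussian covariance identity [15, Section 2.9] states that
$$\mathbb E[\bar F\varphi(F)]=\int_0^1\mathbb E\big[g(F)\langle DZ(1,X),DZ(1,X_t)\rangle_{\mathcal H}\big]dt.$$
For sites $\alpha,\beta$ write $y=y_\alpha$ and $x=y_\beta$. By Lemma 2,
$$\mathbb E[\bar F\varphi(F)]=\int_0^1\!\!\iint\mathbb E[\mathcal G_{\alpha\beta t}\,g(F)]\,\Lambda(d\alpha)\Lambda(d\beta)\,dt,\tag{17}$$
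where
$$\mathcal G_{\alpha\beta t}=\sum_{i,j\in\{0,1\}}G^i_\alpha(X)\cdot\operatorname{Cov}\big(\nabla^iX(y),\nabla^jX(x)\big)\,\mathbb E[G^j_\beta(X_t)\mid X].$$

Put $\bar K=|K(x-y)|+\varepsilon$ and
$$\Omega=\bar\omega_\alpha(X)\,\varepsilon^{-i_\beta}\mathbf 1\{|P_{T_\beta}(t\nabla X(x)+\tau\xi)|\le\varepsilon\}.$$
The density of $j^2X'(x)$, multiplied by a fixed polynomial, is at most $C$ times the density of $\mathcal N(0,C_0I)$. Under the latter law, averaging the level factor in $\bar\omega_\beta(X_t)$ gives at most $C/\tau$. Hence $\mathcal G=\mathcal G_{\alpha\beta t}$ is a polynomial of degree at most $2d$ in $(\nabla^2X(x),\nabla^2X(y))$. Its coefficients are functions of $(j^1X(x),j^1X(y))$, bounded by
$$C\bar K\tau^{-1}\big(1+|\nabla X(x)|+|\nabla X(y)|\big)^{2d}\,\mathbb E[\Omega\mid X].\tag{18}$$

Let $V=U(x)+U(y)$ and $\chi=\chi_x\chi_y$. This is a covered state of order $2$. Lemma 6, applied to the identity function, and Lemma 9 give
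$$\mathbb E|\mathcal G|\le C\bar K\tau^{-1}J_{\beta,t}(y,y).\tag{19}$$
Cover $W$ by $O(N^d)$ unit balls with bounded overlap. For fixed $y$, the suprema of $\bar K$ over $x$ in these balls have sum at most $C$, by (H) and $\varepsilon\le N^{-d}$. So by (16), the integral of (19) over $(\beta,t)$ is at most $C$. Taking $g=1$ in (17) gives $\sigma^2\le CN^d$.

For the second claim we must bound the integral of $|\mathbb E[\mathcal G\,(g(F)-\mathbb Eg(F))]|$. We split this expectation in two.

*Replacing $F$ by $Z(\chi,X)$.* Apply (10) with centres $x,y$ and the measure $\Lambda_y$. This introduces a third site $\gamma$, at a point $w=y_\gamma\ne y$. There is a state $(V',\chi)$ of order $3$ such that $V'$ contains the value at $y$ and the gradients at $x,y,w$:

* If $w$ is at distance at least $1$ from $\{x,y\}$, take $V'=V+U(w)$, with $w$ exposed.
* Otherwise, if $|x-y|\le2$, take the cluster $\{x,y,w\}$ with $y$ marked.
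* Otherwise, pair $w$ with the nearer of $x,y$, and let the remaining point form a second cluster.

The last two states are covered.

Consider the Gaussian vector on which $\Omega\,\omega_\gamma(X)$ depends. Factor its covariance determinant by conditioning successively at $y$, $w$ and $x$. By Lemmas 5(c) and 9, the inverse square root of this determinant is at most $C\min(1,|w-y|)^{-i_\gamma}J_{\beta,t}(y,w)$.

By (18), $|\mathcal G|\le C\bar K\tau^{-1}(M_x+M_y)^{4d}\mathbb E[\Omega\mid X]$. The factor $(M_x+M_y)^{2d}$ in (10) raises the total power to $6d$. The proof of Lemma 6 applies unchanged to this fixed power, and gives
$$\begin{aligned}\big|\mathbb E[\mathcal G\,(g(F)-g(Z(\chi,X)))]\big|\le C(a+b)\bar K\tau^{-1}\Big(&J_{\beta,t}(y,y)\\&+\int_{w\in B(x,3)\cup B(y,3)}\frac{J_{\beta,t}(y,w)}{\min(1,|w-y|)^{i_\gamma}}\Lambda_y(d\gamma)\Big).\end{aligned}\tag{20}$$
For $x\in B(c,1)$, enlarge the range of $w$ to $B(c,4)\cup B(y,3)$. Integrate first over $(\beta,t)$ using (16), and then over $\gamma$ using (7). Summing over the unit balls as before, and integrating over $\alpha$, gives at most $C(a+b)N^d$.

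*Decoupling.* Condition on $\zeta_V=\mu$. Let $\Theta$ be the vector of entries of $\nabla^2X^V(x)$ and $\nabla^2X^V(y)$. By (18), $\mathcal G$ is a polynomial in $\Theta$ of degree at most $2d$, with coefficients bounded by $C\bar K\tau^{-1}\langle\mu\rangle^{4d}\mathbb E[\Omega\mid\zeta_V=\mu]$.

Put $\Upsilon=g(Z(\chi,X^V+\mu))-\mathbb Eg(F)$. For a monomial $P$, Gaussian integration by parts in $X^V$ gives
$$\mathbb E[\Theta_jP(\Theta)\Upsilon]=\sum_l\mathbb E[\Theta_j\Theta_l]\,\mathbb E[\partial_lP(\Theta)\Upsilon]+\mathbb E[P(\Theta)D_{h_j}\Upsilon].$$
Here $h_j=\mathbb E[\Theta_jX^V(\cdot)]$ satisfies $\|h_j\|\le C$ by Lemma 5(b). The last term is bounded by (14), because $|\Theta|\le C\langle\mu\rangle(M_x+M_y)(X^V+\mu)$. Proposition 7 bounds $\mathbb E\Upsilon$. By induction on the degree,
$$|\mathbb E[P(\Theta)\Upsilon]|\le C(a+b)\langle\mu\rangle^{C}\qquad(\deg P\le2d).$$
Now average over $\mu=\zeta_V$, using (13) and Lemma 9:
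$$\big|\mathbb E[\mathcal G\,(g(Z(\chi,X))-\mathbb Eg(F))]\big|\le C(a+b)\bar K\tau^{-1}J_{\beta,t}(y,y).$$
As for (19), this integrates to at most $C(a+b)N^d$. ∎

## 6. The variance

**Proposition 11.** *For fixed $N$, $F\to\mathcal F_N$ in $L^2$ as $\varepsilon\to0$. The ratio $\operatorname{Var}\mathcal F_N/|W|$ has a finite limit, independent of $W_1$. For all large $N$ and all $\varepsilon\le N^{-d}$, we have $\sigma^2\ge C^{-1}N^d$.*

*Proof.* *Convergence in $L^2$.* Apply Proposition 10 to $\varphi(s+\mathbb EF)=s\sqrt{1+s^2}$, which has bounded second derivative. This bounds $\mathbb E|\bar F|^3$ uniformly in $\varepsilon$. By Lemma 4, $\mathbb EF$ then stays bounded as $\varepsilon\to0$, and $F\to\mathcal F_N$ in $L^2$.

*Existence of the limit.* Take $g=1$ in (17). The function $\mathbb E\mathcal G_{\alpha\beta t}$ is symmetric in $\alpha,\beta$. So by (19) and (16), pairs with a boundary site contribute $O(N^{d-1})$. The terms containing $G^1$ contribute $O(\varepsilon N^{2d})$. What remains is
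$$\int_W\int_WK(x-y)\gamma_\varepsilon(x-y)\,dx\,dy.$$
Here $\gamma_\varepsilon(x-y)$ is obtained by integrating $\mathbb E[G^0_\alpha(X)G^0_\beta(X_t)]$ over $t$ and over the interior sites at $y$ and $x$. It does not depend on $W$.

For $t<1$, the pair $(j^2X(y),j^2X_t(x))$ is nondegenerate, so this expectation converges as $\varepsilon\to0$. It is dominated by $C\tau^{-1}J_{\beta,t}(y,y)$. By (H), (16) and dominated convergence, $K\gamma_\varepsilon$ converges in $L^1(\mathbb R^d)$ to a function $K\gamma$. Hence
$$\operatorname{Var}\mathcal F_N=\int_W\int_W(K\gamma)(x-y)\,dx\,dy+O(N^{d-1}),$$
and $\operatorname{Var}\mathcal F_N/|W|\to\int K\gamma$.

*Lower bound.* We find a Wiener chaos with which $F$ is correlated. With $\Psi_\alpha$ as in (6), put $\Phi_\alpha(v)=\mathbb E\Psi_\alpha(j^2X(0)+v)$. Differentiating the Gaussian density shows that each derivative of $\Phi_\alpha$ at $0$ is bounded, uniformly in $\alpha$ and $\varepsilon$. Let $\Phi^\varepsilon$ be the integral of $\Phi_\alpha$ over the sites at one interior point. As $\varepsilon\to0$, it converges with all derivatives to a smooth function $\Phi$.

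By stationarity, $\nabla X(0)$ is independent of $(X(0),\nabla^2X(0))$. For $\dim E=k$ we also have [1, Sections 11.6–11.7]
$$\mathbb E\big[\det(-\nabla^2X(0)|_E)\,\big|\,X(0)=s\big]=\det\operatorname{Cov}(P_E\nabla X(0))\,H_k(s).$$
Therefore
$$\partial_s\Phi(s,0,0)=\sum_l\lambda_lc_l\,H_{d-m_l}(u_l-s)\,e^{-(u_l-s)^2/2},\qquad c_l>0.$$
This function is entire and tends to zero along the real axis. It is not identically zero, because the functions $H_k(u-s)e^{us}$ are linearly independent for distinct $(k,u)$. So it is not a polynomial, and $\partial_s^q\Phi(0)\ne0$ for infinitely many $q$.

The set $O=\{\widehat K>0\}$ is nonempty, open and symmetric, so $O+O$ contains a ball about $0$. It follows that $O^q$ meets $\Pi=\{\xi_1+\dots+\xi_q=0\}$ for all large $q$. Fix such a $q\ge2$ with $\partial_s^q\Phi(0)\ne0$. With $\iota(\xi)=(1,i\xi,-\xi\otimes\xi)$, the polynomial
$$P(\xi_1,\dots,\xi_q)=D^q\Phi(0)[\iota(\xi_1),\dots,\iota(\xi_q)]$$
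is nonzero at $0\in\Pi$. It is therefore nonzero at some point $\xi^*$ of the relatively open set $O^q\cap\Pi$.

Let $h_j(x)=\int e^{i\xi\cdot x}\psi(\xi-\xi_j^*)\,d\xi$, where $\psi\ge0$ is smooth, has small support, and satisfies $\psi(0)>0$. The $h_j$ are Schwartz functions in the complexification of $\mathcal H$. By Fourier inversion, the number
$$\gamma_*=\int D^q\Phi(0)[j^2h_1(x),\dots,j^2h_q(x)]\,dx$$
is a positive multiple of $\int_\Pi P(\xi)\prod_j\psi(\xi_j-\xi_j^*)$. It is nonzero if the support of $\psi$ is small enough.

Let $X(h)$ be the Gaussian variable associated with $h\in\mathcal H$, extended complex-linearly. Define the integrated Wick product
$$\mathcal T=\int_W:\!X(h_1(\cdot-x))\cdots X(h_q(\cdot-x))\!:\,dx.$$
It has mean zero. The covariances between its factors are Fourier transforms of bounded, compactly supported functions, so they lie in $L^2\cap L^\infty$. Since $q\ge2$, Wick's formula gives $\mathbb E|\mathcal T|^2\le C|W|$. The Cameron–Martin formula gives
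$$\mathbb E[F\mathcal T]=\int_W\int D^q\Phi_\alpha(0)\big[j^2h_1(y_\alpha-x),\dots,j^2h_q(y_\alpha-x)\big]\Lambda(d\alpha)\,dx.$$
Boundary sites contribute $O(N^{d-1})$. Interior sites contribute $|W|(\gamma_*+o(1))$ as $N\to\infty$, uniformly in $\varepsilon\le N^{-d}$. Hence $\sigma^2\ge|\mathbb E[F\mathcal T]|^2/\mathbb E|\mathcal T|^2\ge C^{-1}N^d$. ∎

## 7. Proof of Theorem 1

Part 1 follows from Proposition 11. By the $L^2$ convergence in that proposition, it suffices to prove part 2 for $F$, uniformly in $\varepsilon$. Take $N$ large, so that $C^{-1}N^d\le\sigma^2\le CN^d$. We use the standard bounds for solutions of Stein's equation [5, Lemmas 2.3 and 2.4].

**Wasserstein distance.** For a smooth 1-Lipschitz test function, the Stein solution $f$ satisfies $|f''|\le2$. Put $\varphi(s)=\sigma f((s-\mathbb EF)/\sigma)$. Then $\varphi'$ is $(3,2/\sigma,0)$-controlled. Dividing the bound of Proposition 10 by $\sigma^2$ gives
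$$d_W(F)\le CN^d\sigma^{-3}\le CN^{-d/2}.$$

**Kolmogorov distance.** Let $L\ge1$. The hypothesis of Proposition 8 holds with
$$Q=\frac1\sigma+\frac{2d_K(F)}L.$$
Let $\mathcal N$ be standard normal, and let $f_z$ be the bounded solution of
$$f_z'(s)-sf_z(s)=\mathbf 1\{s\le z\}-\mathbb P(\mathcal N\le z).$$
Then $|f_z|\le1$, and $sf_z(s)$ is increasing and bounded by $1$ in absolute value. So $f_z'$ has total variation at most $3$.

Let $U$ be independent of $X$, with a fixed smooth density supported in $[-1,1]$. Put
$$F^*=\frac{\bar F+LU}\sigma,\qquad\varphi(s)=\sigma\,\mathbb Ef_z\Big(\frac{s-\mathbb EF+LU}\sigma\Big).$$
Then $|\varphi''(s)|\le CL^{-1}\int\mathbf 1\{|s-s'|\le L\}\,\varpi(ds')$ for a measure $\varpi$ of mass at most $3$. By Proposition 8, $\varphi'$ is $(3,CQ,CQ)$-controlled. Proposition 10 therefore gives
$$\big|\mathbb E[\sigma^{-1}\bar Ff_z(F^*)-f_z'(F^*)]\big|\le CQ.$$

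Since $|F^*-\bar F/\sigma|\le L/\sigma$, Stein's equation yields $|\mathbb P(F^*\le z)-\mathbb P(\mathcal N\le z)|\le CQ+L/\sigma$ for all $z$. Removing the smoothing costs at most another $L/\sigma$. Thus
$$d_K(F)\le\frac{C+2L}\sigma+\frac{2C}L\,d_K(F),$$
with $C\ge1$ independent of $L$. Taking $L=4C$ and absorbing the last term shows that $d_K(F)=O(N^{-d/2})$. This proves part 2.

**Sharpness.** The Euler characteristic is an integer. By part 1, its standardisation lies on a translate of a lattice with spacing of order $N^{-d/2}$. A gap of this lattice near $0$ has normal probability of that order, which gives the lower bound for $d_K$. The distance to the lattice is a 1-Lipschitz test function whose normal expectation has the same order, which gives the lower bound for $d_W$. This proves part 3. ∎
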